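# A short proof of transverse instability for periodic and generalized solitary waves of the fifth-order KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus and Wahlén proved that small periodic waves and generalized solitary waves of the Kawahara equation are transversely unstable in a fifth-order KP model. Their proof rests on a two-parameter expansion of a triple eigenvalue. We replace this analysis by an exact identity, obtained by differentiating the profile equation twice, and a count of three Fourier modes. The proof expands neither the wave nor an eigenvalue, and it uses no earlier spectral result about the waves. It applies to every nonconstant periodic wave satisfying one explicit inequality, and to every profile that approaches such a wave at one end.

## 1. The problem and previous work

Consider the fifth-order KP equation
$$
\partial_t\partial_x u=\partial_x^2\big(\partial_x^4u+\partial_x^2u+\tfrac12u^2\big)+\partial_y^2u,
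$$
and its line traveling waves $u(x+ct)$ with real profiles satisfying
$$
u''''+u''-cu+\tfrac12u^2=0. \tag{1}
$$
Write $\partial=d/dx$ and set
$$
L_u=\partial^4+\partial^2-c+u,\qquad T_u(\lambda)=\lambda\partial-\partial^2L_u .
$$
In the moving frame, $e^{\lambda t+i\omega y}w(x)$ solves the linearized equation exactly when $T_u(\lambda)w=-\omega^2w$.

Following [HW], we call the wave *transversely linearly unstable* if $T_u(\lambda)$ has a negative isolated eigenvalue for some $\lambda$ with $\operatorname{Re}\lambda>0$. We call it *transversely essentially unstable* if, for some such $\lambda$, there is a negative number in
$$
\sigma_{\rm ess}(T_u(\lambda))=\{\nu\in\mathbb C: T_u(\lambda)-\nu\text{ is not Fredholm of index }0\}.
$$

### The known proof

Haragus and Wahlén [HW, Theorems 1–3] proved linear instability of small periodic waves under co-periodic perturbations. They also proved essential instability of these waves, and of generalized solitary waves, under localized perturbations. The precise statements are in Section 4. I know of no other proof of these results.

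The core of their proof is to find a simple negative eigenvalue of $T_\varphi(0)$, where $\varphi=\varphi_{a,c}$ is a periodic wave with amplitude parameter $a$ and speed $c$. To do so, they:

1. isolate the three eigenvalues that emerge from zero at $(a,c)=(0,0)$;
2. use the kernel analysis of [HLS] to show that two of them remain zero;
3. use parity to construct a smooth eigenfunction for the third;
4. differentiate the wave and the eigenvalue problem in $c$ to show that this eigenvalue is $O(a^2c^2)$;
5. find its sign by expanding the wave, the wavenumber and the eigenvalue problem to second order in $a$.

They then continue the eigenvalue in $\lambda$. On the line, they use Bloch decomposition for the periodic waves. For the generalized solitary waves they use a piecewise defined asymptotic operator, relative compactness, and a cut-off argument.

Related results for small periodic waves also rely on expansions. These include [BKP], for KP models with a monotone dispersion symbol (which excludes the present model), and [HTW], for the Euler equations.

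### What is new

The new observation is that the quadratic form of $M=-\partial L_\varphi\partial$ vanishes exactly at $\varphi'$, although $M\varphi'\ne0$. Hence $M$ has a negative eigenvalue for *every* nonconstant periodic wave. Since the kernel of $M$ contains the explicit functions $1$ and $\varphi$, a dimension count gives simplicity. This replaces all five steps above.

In addition, a single cut-off argument, applied to the original operator, proves both results on the line. Bloch theory, the asymptotic operator and relative compactness are not needed.

The resulting theorem is more general than that of [HW]. It requires no evenness and no parametrized family of waves, and an explicit inequality replaces smallness.

The other ingredients are known. Rousset and Tzvetkov [RT] used the self-adjoint operator $-\partial L\partial$ and continuation from a simple eigenvalue for KP-I solitary waves. Hakkaev, Stanislavova and Stefanov [HSS] applied this approach to periodic KP-I waves, using min–max and explicit elliptic-function formulas. Step 2 below uses the same textbook continuation argument as [HW], and Step 3 is a rescaled form of their cut-off argument. Differentiating a profile equation to obtain test functions is also a classical device.

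## 2. The theorem

Let $L^2_{\rm per}$ and $H^6_{\rm per}$ denote the spaces of complex-valued $2\pi/k$-periodic functions, with $\langle f,g\rangle$ the mean of $f\bar g$ over a period. Let $C_b^2(\mathbb R)$ denote the $C^2$ functions that are bounded together with their first two derivatives.

**Theorem.** *Let $c\in\mathbb R$ and $k>0$. Let $\varphi$ be a nonconstant real $2\pi/k$-periodic solution of (1) such that*
$$
(nk)^4-(nk)^2>c-\min\varphi\qquad\text{for all integers }n\ge2. \tag{H}
$$
*Then there is $\lambda_0>0$ such that the following hold for every $\lambda\in(0,\lambda_0)$.*

**(a)** *The operator $T_\varphi(\lambda)$ on $L^2_{\rm per}$, with domain $H^6_{\rm per}$, has an algebraically simple eigenvalue $\nu(\lambda)<0$.*

**(b)** *Suppose that $u\in C_b^2(\mathbb R)$ satisfies, for some $\tau\in\mathbb R$,*
$$
\partial^j\big(u(x)-\varphi(x+\tau)\big)\to0\quad\text{as }x\to+\infty,\qquad j=0,1,2. \tag{2}
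$$
*Then $\nu(\lambda)$ belongs to the essential spectrum of $T_u(\lambda)$ on $L^2(\mathbb R)$, with domain $H^6(\mathbb R)$.*

## 3. Proof

Write $L=L_\varphi$, $T(\lambda)=T_\varphi(\lambda)$ and
$$
M=-\partial L\partial .
$$
Both $M$ and $T(\lambda)$ equal $-\partial^6$ plus lower-order terms with smooth periodic coefficients. On $L^2_{\rm per}$, with domain $H^6_{\rm per}$, they therefore have compact resolvent and smooth generalized eigenfunctions. Moreover, $M$ is self-adjoint and bounded below.

### Step 1. The operator $M$ has exactly one negative eigenvalue, and it is simple

Differentiating (1) once and twice gives
$$
L\varphi'=0,\qquad L\varphi''=-(\varphi')^2 .
$$
Consequently
$$
M1=M\varphi=0,\qquad M\varphi'=\big((\varphi')^2\big)',
$$
and
$$
\langle M\varphi',\varphi'\rangle=\tfrac23\big\langle\big((\varphi')^3\big)',1\big\rangle=0 . \tag{3}
$$
If $M$ were nonnegative, (3) would force $M\varphi'=0$. Then $(\varphi')^2$ would be constant, hence zero, because $\varphi'$ vanishes at a maximum of $\varphi$. Since $\varphi$ is nonconstant, $M$ has a negative eigenvalue $\mu$.

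Now let $v=\sum_{|n|\ge2}v_ne^{inkx}$ be a nonzero element of $H^6_{\rm per}$. By (H),
$$
\langle Mv,v\rangle=\langle Lv',v'\rangle
\ge\sum_{|n|\ge2}(nk)^2\big[(nk)^4-(nk)^2-c+\min\varphi\big]|v_n|^2>0 .
$$
Such $v$ are subject to only three linear constraints, so every four-dimensional subspace of $H^6_{\rm per}$ contains one. Thus $M$ has at most three nonpositive eigenvalues, counted with multiplicity. The linearly independent kernel elements $1$ and $\varphi$ account for two of them. Hence $\mu$ is the only negative eigenvalue, and it is simple.

### Step 2. Proof of (a)

The ranges of $M$ and $T(0)$ consist of functions of mean zero. Since $\mu\ne0$, their generalized eigenfunctions for $\mu$ have mean zero as well. On smooth periodic functions of mean zero, $\partial$ is a bijection and
$$
T(0)\,\partial=\partial M .
$$
So $\partial$ maps the generalized $\mu$-eigenspace of $M$ onto that of $T(0)$. By Step 1, $\mu$ is an algebraically simple eigenvalue of $T(0)$.

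Choose a closed disc $D\subset\{\operatorname{Re}\zeta<0\}$, centered at $\mu$, containing no other eigenvalue of $T(0)$. Let $\Gamma$ be its boundary. The operators $\partial(\zeta-T(0))^{-1}$ are uniformly bounded for $\zeta\in\Gamma$, and $T(\lambda)=T(0)+\lambda\partial$. By a Neumann series, the Riesz projection
$$
\frac1{2\pi i}\oint_\Gamma(\zeta-T(\lambda))^{-1}\,d\zeta
$$
is defined and norm-continuous for $|\lambda|<\lambda_0$, for some $\lambda_0>0$. Its rank therefore remains one.

Thus $T(\lambda)$ has exactly one eigenvalue $\nu(\lambda)$ in $D$, and it is algebraically simple. For real $\lambda$ the operator has real coefficients, so $\overline{\nu(\lambda)}\in D$ is also an eigenvalue. Hence $\nu(\lambda)$ is real and negative.

### Step 3. Proof of (b)

Translating $\varphi$, we may assume that $\tau=0$. Fix $\lambda\in(0,\lambda_0)$, let $w$ be a periodic eigenfunction for $\nu=\nu(\lambda)$, and put
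$$
N=T_u(\lambda)-\nu:H^6(\mathbb R)\to L^2(\mathbb R).
$$
Choose a nonzero $\chi\in C_c^\infty((1,2))$ and set
$$
\chi_n(x)=n^{-1/2}\chi(x/n),\qquad f_n=\chi_nw .
$$
All derivatives of $w$ are bounded, and $\|\chi_n^{(j)}\|_{L^2}=n^{-j}\|\chi^{(j)}\|_{L^2}$. So $(f_n)$ is bounded in $H^6(\mathbb R)$. Its supports move to infinity, so it tends weakly to zero. By periodic averaging,
$$
\|f_n\|_{L^2}^2=\int|\chi(s)|^2|w(ns)|^2\,ds\ \longrightarrow\ \|\chi\|_{L^2}^2\,\langle w,w\rangle>0. \tag{4}
$$

Since $(T(\lambda)-\nu)w=0$,
$$
Nf_n=[T(\lambda),\chi_n]w-\partial^2\big((u-\varphi)f_n\big).
$$
Each term in the commutator expression is a bounded function, independent of $n$, times some $\chi_n^{(j)}$ with $j\ge1$. By (2),
$$
\|Nf_n\|_{L^2}\le \frac Cn+C\|u-\varphi\|_{C^2([n,2n])}\longrightarrow0 .
$$

If $N$ were Fredholm, it would be bounded below on the orthogonal complement of its finite-dimensional kernel. With $\Pi$ the orthogonal projection of $H^6(\mathbb R)$ onto that kernel, we would get
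$$
\|f_n\|_{H^6}\le C\|Nf_n\|_{L^2}+\|\Pi f_n\|_{H^6}\longrightarrow0,
$$
contradicting (4). So $\nu\in\sigma_{\rm ess}(T_u(\lambda))$. $\qquad\blacksquare$

## 4. The theorems of Haragus and Wahlén

The following two existence results define the waves studied in [HW]. They contain no spectral information.

**Periodic waves** ([HLS, Theorem 1]). For $(a,c)$ near $(0,0)$, equation (1) has real solutions
$$
\varphi_{a,c}(x)=p_{a,c}(k_{a,c}x),
$$
with $p_{a,c}$ even and $2\pi$-periodic. The pair $(k_{a,c},p_{a,c})\in\mathbb R\times H^6_{\rm per}(0,2\pi)$ depends continuously on $(a,c)$, and $k_{0,0}=1$. The coefficient of $\cos z$ in $p_{a,c}(z)$ is $ac$, and $p_{a,c}=0$ when $ac=0$.

**Generalized solitary waves** ([L, Theorem 7.1.18], in the form stated in [HW, Section 2.2]). There is $a_1>0$ with the following property. Given $0<\ell<\pi$ and $0<\theta<1$, there are $a_2,c_2>0$ such that, whenever
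$$
0<c\le c_2,\qquad a_2\,c\,e^{-\ell/\sqrt c}\le|a|\le a_1, \tag{5}
$$
equation (1) has a solution
$$
u_{a,c}(x)=h_{a,c}(x)+\varphi_{a,c}\big(x+\tau_{a,c}\tanh(\sqrt c\,x/2)\big). \tag{6}
$$
Here $\tau_{a,c}\in\mathbb R$, and $|\partial^jh_{a,c}(x)|\le Cc\,e^{-\theta\sqrt c|x|}$ for $0\le j\le3$.

As in [HW], put
$$
\mathcal B_{a,c}=\partial_z^2\big(k_{a,c}^4\partial_z^4+k_{a,c}^2\partial_z^2-c+p_{a,c}\big),\qquad
\mathcal C_{a,c}=\partial_x^2\big(\partial_x^4+\partial_x^2-c+u_{a,c}\big).
$$

**Corollary** ([HW, Theorems 1, 2 and 3]). *There are $a_3,c_3>0$ such that, whenever $0<|a|<a_3$ and $0<|c|<c_3$, there is $\Lambda_{a,c}>0$ with the following properties for every $\Lambda\in(0,\Lambda_{a,c})$.*

1. *The operator $\Lambda\partial_z-\mathcal B_{a,c}$ on $L^2(0,2\pi)$, with domain $H^6_{\rm per}(0,2\pi)$, has a simple negative eigenvalue.*
2. *The operator $\Lambda\partial_z-\mathcal B_{a,c}$ on $L^2(\mathbb R)$, with domain $H^6(\mathbb R)$, has negative essential spectrum.*
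3. *If (5) also holds, then $k_{a,c}\Lambda\partial_x-\mathcal C_{a,c}$ on $L^2(\mathbb R)$, with domain $H^6(\mathbb R)$, has negative essential spectrum.*

*Thus $\varphi_{a,c}$ is transversely linearly unstable under co-periodic perturbations, and both $\varphi_{a,c}$ and $u_{a,c}$ are transversely essentially unstable under localized perturbations.*

*Proof.* By continuity, choose $a_3,c_3$ so that
$$
k_{a,c}^2\ge\tfrac12,\qquad |c|+\|p_{a,c}\|_\infty<2
$$
for $|a|<a_3$ and $|c|<c_3$. Write $k=k_{a,c}$. For $n\ge2$ we have $(nk)^2\ge2$, hence $(nk)^4-(nk)^2\ge2$. So (H) holds. The wave is nonconstant because $ac\ne0$. Apply the Theorem and set $\Lambda_{a,c}=\lambda_0/k$.

The substitution $z=kx$ turns $T_{\varphi_{a,c}}(k\Lambda)$ into $k^2(\Lambda\partial_z-\mathcal B_{a,c})$. Statement 1 is therefore part (a), and statement 2 is part (b) with $u=\varphi_{a,c}$. By (6), the function $u_{a,c}$ lies in $C_b^2(\mathbb R)$ and satisfies (2) with $\tau=\tau_{a,c}$. Statement 3 is part (b) with $u=u_{a,c}$. $\qquad\blacksquare$

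The condition $ac\neq0$ is left implicit in [HW, Theorems 1 and 2], and it is necessary. If $ac=0$, the wave is identically zero. The operator then has constant coefficients, and its symbol has imaginary part $\Lambda\xi$ and vanishes at $\xi=0$. Its only real spectral value is therefore $0$. In statement 3, the condition $ac\ne0$ already follows from (5).
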